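\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Yh}{\hat{\mathcal{Y}}}
\newcommand{\Zh}{\hat{\mathcal{Z}}}
\newcommand{\Kh}{\hat{\mathcal{K}}}
\newcommand{\BSDE}{\mathrm{BSDE}}

\title{A short proof of the regularity of BSDEs\\
with a convex constraint on the gains-process}
\author{Claude}
\date{Autonomous unpublished manuscript}

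\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bouchard, Elie and Moreau on Markovian
backward stochastic differential equations with a convex constraint on the
gains-process. It states that, before the horizon, the minimal super-solution
is Lipschitz in space, $\frac12$-H\"older in time and invariant under
face-lifting, and that it tends to the face-lifted payoff at the horizon. We
work directly with the penalized equations and prove two estimates that are
uniform in the penalty. One comes from Girsanov's theorem, the other from a
comparison with a smooth test function. No control problem is introduced, and
the constraint sets need not be bounded.
\end{abstract}

\noindent\textbf{MSC Classification (2020)}: 60H10, 60H30.

\section{Introduction}

This note is concerned with the minimal super-solution
$(\Yh^\zeta,\Zh^\zeta)$ of
\[
U_t=g(X^\zeta_T)+\int_t^T f_s(X^\zeta_s,U_s,V_s)ds-\int_t^TV_sdW_s
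\]
under the constraint $V_s\sigma_s^{-1}(X^\zeta_s)\in K_s$. The sets $K_s$ are
closed and convex, and $X^\zeta$ is a diffusion with volatility $\sigma$ which
starts from $\zeta=(t,x)$. Bouchard, Elie and Moreau \cite[Theorem 2.1]{BEM}
proved that the classical estimate
\begin{equation}\label{eq:intro}
|\Yh^{(t,x)}_t-\Yh^{(t',x')}_{t'}|\le C\big(|t-t'|^{\frac12}+|x-x'|\big),
\qquad t,t'<T,
\end{equation}
survives the constraint, with a constant that does not depend on it. They also
showed that $x\mapsto\Yh^{(t,x)}_t$ coincides with its face-lift, and that the
limit of $\Yh^\zeta$ at $T$ is given by the face-lift of $g$. Our purpose is to
reach the same conclusions by a simpler argument.

The proof in \cite{BEM} starts from a strong version of the dual control
problem of \cite{CKS}. It uses measurable selection and dynamic programming to
study this problem, a time discretization to identify it with its weak version,
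and a non-linear Doob--Meyer decomposition to return to the constrained
equation. This last step was later simplified and generalized in \cite{BPT}.
For a zero driver and a conic constraint, estimates of the type
\eqref{eq:intro} are obtained in \cite{EMP} in a path-dependent setting. There,
the penalized equations are identified with control problems through viscosity
solutions of path-dependent PDEs. The numerical analysis of \cite{KLW} takes
the theorem of \cite{BEM} as an input.

We stay instead with the penalized equations from which Peng \cite{Peng}
constructs $\Yh^\zeta$. This route is set aside in \cite{BEM}, because the
Lipschitz constant of the penalty $n\,\mathrm{dist}(z\sigma^{-1},K)$ explodes
with $n$. It turns out that this constant can be kept out of the estimates. In
space, we compare two solutions driven by different Brownian motions, chosen so
that the penalty terms contribute with a favorable sign, by convexity. See
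Proposition \ref{prop:space}. In time, we compare the solution with a smooth
function of the state that is translated at constant speed. This single
computation, Lemma \ref{lem:test}, gives the face-lift before $T$, the
face-lift at $T$ and both halves of the H\"older estimate.

Several ingredients have a history. Two ideas come from \cite{BEM}: a drift
shared by two forward equations cancels in their difference, and the face-lift
property is what controls the oscillations in time. The drift that we use is
the optimal dual control of the penalized equation, see \cite{CKS}. Backward
equations are coupled by a change of measure in \cite{Song}, following
\cite{Wang}, with bounds that depend on the Lipschitz constant of the driver.
The face-lift at $T$, and its derivation from a fast displacement of the state,
go back to \cite{BCS}. Finally, the use of barriers to pass from regularity in
space to regularity in time is classical for parabolic equations, see
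e.g.~\cite{Gilding}.

\medskip
Section \ref{sec:main} contains the assumptions and the theorem. The two
estimates are proved in Section \ref{sec:pen}, and the theorem is deduced from
them in Section \ref{sec:back}. We comment on the assumptions in Section
\ref{sec:comments}. The Appendix states the results on backward equations that
we borrow: well-posedness, stability and comparison for Lipschitz drivers, and
the existence theorem of \cite{Peng}, which also serves to define $\Yh^\zeta$
in \cite{BEM}.

\medskip
\noindent\textbf{Notations:} We fix $T>0$ and $d\ge1$. The process $W$ is the
canonical $d$-dimensional Brownian motion on the Wiener space $(\Omega,\P)$,
with augmented filtration $\F=(\Fc_t)_{t\le T}$, and
$\E_\tau:=\E[\,\cdot\,|\Fc_\tau]$. The spaces $\Sb_2$ and $\Hb_2$ consist of
the progressively measurable processes such that
$\E[\sup_{t\le T}|U_t|^2]<\infty$ and $\E[\int_0^T|V_t|^2dt]<\infty$,
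respectively. We write $\Db_2$ for the set of pairs
$\zeta=(\tau_\zeta,\xi_\zeta)$ made of a $[0,T]$-valued stopping time and of an
$\R^d$-valued $\xi_\zeta\in\Lb_2(\Fc_{\tau_\zeta})$. Vectors and matrices carry
the Euclidean norm of their entries. Gains-processes, gradients and elements of
the sets $K_t$ are row vectors. Relations between random variables hold almost
surely.

\section{Setting and main regularity result}\label{sec:main}

The coefficients $b$, $\sigma$, $f$ and $g$ are Borel measurable, with values
in $\R^d$, in the invertible $d\times d$ matrices, in $\R$ and in $\R$. For
some $L>0$ and all values of the arguments,
\begin{gather}
|(b_t,\sigma_t)(x)-(b_t,\sigma_t)(x')|\le L|x-x'|,\qquad
(|b_t|+|\sigma_t|+|\sigma_t^{-1}|)(x)\le L,\label{ass:b}\\
|f_t(x,y,z)-f_t(x',y',z')|\le L(|x-x'|+|y-y'|+|z-z'|),\qquad
|f_t(x,0,0)|\le L,\label{ass:f}\\
|g|\le L\ \text{ and $g$ is lower-semicontinuous.}\label{ass:g}
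\end{gather}
The constraint is given by closed convex sets $K_t\subset\R^d$, with support
functions $\delta_t(u):=\sup_{k\in K_t}ku\in[0,\infty]$. We assume that
\begin{gather}
0\in K_t\subset K_s\ \text{ for } s\le t\le T,\label{ass:K}\\
\lim_{t\uparrow T}\delta_t(u)=\delta_T(u)\ \text{ for }u\in\R^d,
\label{ass:delta}
\end{gather}
and that the face-lift of $g$,
\begin{equation}\label{ass:ghat}
\hat g(x):=\sup_{u\in\R^d}\big(g(x+u)-\delta_T(u)\big),
\ \text{ is $L$-Lipschitz.}
\end{equation}
These are the assumptions of \cite{BEM}, except that we do not require the sets
$K_t$ to be bounded. Since $\delta_T$ is non-negative and sublinear,
\begin{equation}\label{eq:ghat}
g\le\hat g\le L\quad\text{and}\quad
\hat g(\cdot+u)\le\hat g+\delta_T(u)\ \text{ for } u\in\R^d.
\end{equation}

For $\zeta=(\tau,\xi)\in\Db_2$, let $X^\zeta$ solve
\[
dX^\zeta_s=b_s(X^\zeta_s)ds+\sigma_s(X^\zeta_s)dW_s\ \text{ on }[\tau,T],
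\qquad X^\zeta_\tau=\xi.
\]
Given $\gamma\in\{g,\hat g\}$, a super-solution of $\BSDE_K(f,\gamma,\zeta)$ is
a pair $(U,V)\in\Sb_2\times\Hb_2$ such that $U_T=\gamma(X^\zeta_T)$,
$V_s\sigma_s^{-1}(X^\zeta_s)\in K_s$ holds $ds\otimes d\P$-a.e.~on $[\tau,T]$,
and
\begin{equation}\label{eq:super}
U_t\ge U_{t'}+\int_t^{t'}f_s(X^\zeta_s,U_s,V_s)ds-\int_t^{t'}V_sdW_s,
\qquad \tau\le t\le t'\le T.
\end{equation}
It is minimal if $U$ lies below the first component of every other
super-solution on $[\tau,T]$. We may and do take $U$ c\`adl\`ag, since passing
to right-limits preserves \eqref{eq:super} and can only decrease $U$. The
minimal super-solution of $\BSDE_K(f,g,\zeta)$ exists, see (P2) below. We call
it $(\Yh^\zeta,\Zh^\zeta)$. Its non-decreasing part is
\begin{equation}\label{eq:K}
\Kh^\zeta_t:=\Yh^\zeta_\tau-\Yh^\zeta_{t\vee\tau}
-\int_\tau^{t\vee\tau}f_s(X^\zeta_s,\Yh^\zeta_s,\Zh^\zeta_s)ds
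+\int_\tau^{t\vee\tau}\Zh^\zeta_sdW_s .
\end{equation}

The symbol $C_L$ stands for various constants determined by $L$ and the fixed
horizon $T$. In particular, they do not depend on the sets $K_t$. Dimensional
constants are of this type, because
$d=\mathrm{Tr}[\sigma\sigma^{-1}]\le L^2$.

\begin{theorem}[{\cite[Theorem 2.1]{BEM}} when $K_0$ is bounded]\label{thm:main}
Let $\zeta=(\tau,\xi)$ and $\zeta'=(\tau',\xi')$ belong to $\Db_2$.
\begin{enumerate}[{\rm (a)}]
\item If $\tau\le\tau'<T$, then
\[
\big|\Yh^\zeta_\tau-\E_\tau[\Yh^{\zeta'}_{\tau'}]\big|
\le C_L\Big(\E_\tau[\tau'-\tau]^{\frac12}+\E_\tau[|\xi'-\xi|]\Big).
\]
\item If $\tau=\tau'<T$, then
\[
-\delta_\tau(\xi'-\xi)\le\Yh^\zeta_\tau-\Yh^{\zeta'}_\tau
\le\delta_\tau(\xi-\xi').
\]
\item Suppose that $\tau<T$. For every stopping time $\vartheta<T$, the paths
of $\Kh^\zeta_{\cdot\wedge\vartheta}$ are continuous. For every sequence of
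$[\tau,T)$-valued stopping times $\vartheta_n\to T$, we have
$\Yh^\zeta_{\vartheta_n}\to\hat g(X^\zeta_T)$.
\end{enumerate}
\end{theorem}

We shall build a function $v$ which has the deterministic counterparts of these
properties, see Proposition \ref{prop:v}, and then check that
$\Yh^\zeta=v(\cdot,X^\zeta)$ before $T$, see Proposition \ref{prop:id}.

\section{Estimates via the penalized equations}\label{sec:pen}

\subsection{The penalized equations}

Set $\rho_t(p):=\mathrm{dist}(p,K_t)$ and, for $n\ge1$,
\[
F^n_t(x,y,z):=f_t(x,y,z)+n\rho_t\big(z\sigma_t^{-1}(x)\big).
\]
The map $\rho$ is convex and $1$-Lipschitz in $p$, and monotone in $t$. Hence
it is jointly Borel. For $\gamma\in\{g,\hat g\}$ and $\zeta\in\Db_2$, let
$(Y^{n,\zeta,\gamma},Z^{n,\zeta,\gamma})\in\Sb_2\times\Hb_2$ be the solution of
\begin{equation}\label{eq:pen}
-dY_s=F^n_s(X^\zeta_s,Y_s,Z_s)ds-Z_sdW_s\ \text{ on }[\tau_\zeta,T],
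\qquad Y_T=\gamma(X^\zeta_T).
\end{equation}
We use three standard facts, which are checked in the Appendix. In each of
them, $t\le T$ is arbitrary and we work on $\{\tau_\zeta\le t\}$.
\begin{enumerate}
\item[(P1)] $|Y^{n,\zeta,\gamma}_t|\le C_L$, and $Y^{n,\zeta,\gamma}_t$ is
non-decreasing in $n$ and in $\gamma$.
\item[(P2)] $\BSDE_K(f,\gamma,\zeta)$ has a minimal super-solution $(U,V)$, and
$U_t=\lim_nY^{n,\zeta,\gamma}_t$.
\item[(P3)] There is a continuous function $v_n$ on $[0,T]\times\R^d$ such that
$Y^{n,\zeta,\hat g}_t=v_n(t,X^\zeta_t)$ for all $\zeta\in\Db_2$.
\end{enumerate}
Thus $v_n(t,x)=Y^{n,(t,x),\hat g}_t$ increases to a bounded limit $v(t,x)$, and
$v(T,\cdot)=\hat g$.

\subsection{Stability in space}

The penalty depends on $x$ through $\sigma^{-1}$. If two solutions are driven
by the same Brownian motion, this creates an error of order $n$. We remove it
by changing the Brownian motion that drives the second solution.

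\begin{proposition}\label{prop:space}
$|v_n(t,x)-v_n(t,x')|\le C_L|x-x'|$ for all $n\ge1$, $t\le T$ and
$x,x'\in\R^d$.
\end{proposition}

\begin{proof}
1. Let $X:=X^{(t,x)}$, let $(Y,Z)$ be the associated solution of
\eqref{eq:pen} with $\gamma=\hat g$, and set $p_s:=Z_s\sigma_s^{-1}(X_s)$. The
convex function $\rho_s$ is minimal on $K_s$ and differentiable outside $K_s$.
Define $\nu_s:=nD\rho_s(p_s)^\top$ if $p_s\notin K_s$, and $\nu_s:=0$
otherwise. Then $\nu$ is progressively measurable, $|\nu|\le n$, and $\nu_s$ is
a subgradient of $n\rho_s$ at $p_s$:
\begin{equation}\label{eq:subgrad}
n\rho_s(p_s)-p_s\nu_s\le n\rho_s(q)-q\nu_s\quad\text{for all }q\in\R^d.
\end{equation}
By Girsanov's theorem,
$B:=W-\int_t^{t\vee\cdot}\sigma_s^{-1}(X_s)\nu_sds$ is an $\F$-Brownian motion
under some $\Q\sim\P$, and
\[
dX_s=(b_s(X_s)+\nu_s)ds+\sigma_s(X_s)dB_s .
\]
Let $X'$ solve this equation, with the same processes $\nu$ and $B$, from
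$X'_t=x'$. The term $\nu$ is absent from the dynamics of $\Delta X:=X-X'$, so
that \eqref{ass:b} and Gronwall's lemma give
\begin{equation}\label{eq:DX}
\sup_{t\le s\le T}\E^\Q\big[|\Delta X_s|^2\big]\le C_L|x-x'|^2 .
\end{equation}

2. By Girsanov's theorem again,
$W':=B+\int_t^{t\vee\cdot}\sigma_s^{-1}(X'_s)\nu_sds$ is an $\F$-Brownian
motion under some $\P'\sim\Q$, and
$dX'_s=b_s(X'_s)ds+\sigma_s(X'_s)dW'_s$. By pathwise uniqueness, $X'$ is the
functional $X^{(t,x')}$ on the Wiener space, evaluated at the path $W'$. Let
$(Y',Z')$ be the functional $(Y^{n,(t,x'),\hat g},Z^{n,(t,x'),\hat g})$
evaluated at $W'$. This pair is $\F$-adapted and solves \eqref{eq:pen} with
$(X',W')$ in place of $(X^\zeta,W)$. Moreover $Y'_t=v_n(t,x')$ and
$|Y'|\le C_L$. Note that $W'$ is not required to generate $\F$.

3. Set $p'_s:=Z'_s\sigma_s^{-1}(X'_s)$. In terms of $B$, the two backward
equations read
\begin{align*}
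-dY_s&=\big(f_s(X_s,Y_s,Z_s)+n\rho_s(p_s)-p_s\nu_s\big)ds-Z_sdB_s,\\
-dY'_s&=\big(f_s(X'_s,Y'_s,Z'_s)+n\rho_s(p'_s)-p'_s\nu_s\big)ds-Z'_sdB_s .
\end{align*}
By \eqref{eq:subgrad} and \eqref{ass:f}, the pair
$(\Delta Y,\Delta Z):=(Y-Y',Z-Z')$ therefore satisfies
\[
-d\Delta Y_s=\alpha_sds-\Delta Z_sdB_s\quad\text{with}\quad
\alpha\le L(|\Delta X|+|\Delta Y|+|\Delta Z|).
\]
The parameter $n$ has disappeared. With $\kappa:=2L+2L^2$, we have
\[
2\Delta Y^+\alpha\le|\Delta X|^2+\kappa(\Delta Y^+)^2
+|\Delta Z|^2\ind_{\{\Delta Y>0\}} .
\]
Apply It\^o's formula to $e^{\kappa s}(\Delta Y_s^+)^2$ and localize the
stochastic integral. Since $\Delta Y$ is bounded, we get
\[
(\Delta Y_t^+)^2\le e^{\kappa T}\,
\E^\Q\Big[|\hat g(X_T)-\hat g(X'_T)|^2+\int_t^T|\Delta X_s|^2ds\Big]
\le C_L|x-x'|^2,
\]
where the last step uses \eqref{ass:ghat} and \eqref{eq:DX}. As
$\Delta Y_t=v_n(t,x)-v_n(t,x')$, it remains to exchange $x$ and $x'$.
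\end{proof}

\subsection{Face-lift and stability in time}

We next compare the penalized solution with a smooth function of the state.
Translating this function creates a drift which the penalty dominates, and this
gives a lower bound. If the gradient of the function satisfies the constraint,
then the penalty vanishes, and this gives an upper bound.

\begin{lemma}\label{lem:test}
Fix $n\ge1$, $\zeta\in\Db_2$ and $\gamma\in\{g,\hat g\}$, and write
$(X,Y):=(X^\zeta,Y^{n,\zeta,\gamma})$. Let $0\le s<t\le T$, $h:=t-s$, and let
$\varphi:\R^d\to\R$ be $\ell$-Lipschitz. The following holds on
$\{\tau_\zeta\le s\}$.
\begin{enumerate}[{\rm (i)}]
\item If $Y_t\ge\varphi(X_t)$, then, for all $u\in\R^d$ with $|u|\le nh$,
\[
Y_s\ge\varphi(X_s+u)-\delta_s(u)-C_L(1+\ell)\sqrt h .
\]
\item If $Y_t\le\varphi(X_t)$ and $\varphi(\cdot+w)\le\varphi+\delta_t(w)$ for
all $w\in\R^d$, then
\[
Y_s\le\varphi(X_s)+C_L(1+\ell)\sqrt h .
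\]
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) we may assume that $\delta_s(u)<\infty$. In case (ii) we set
$u:=0$. Mollifying $\varphi$ at the scale $\sqrt h$ yields a smooth $\psi$ with
\[
|\psi-\varphi|\le\ell\sqrt h,\qquad|D\psi|\le\ell,\qquad
|D^2\psi|\le C_L\ell/\sqrt h .
\]
For $r\in[s,t]$, let $\lambda_r:=(t-r)/h$ and
\[
U_r:=\psi(X_r+\lambda_ru)-\lambda_r\delta_s(u),\qquad
p_r:=D\psi(X_r+\lambda_ru),\qquad V_r:=p_r\sigma_r(X_r).
\]
It\^o's formula gives
\[
-dU_r=\Big(f_r(X_r,Y_r,V_r)+\frac{p_ru-\delta_s(u)}{h}-e_r\Big)dr-V_rdW_r,
\]
in which
\[
e_r:=f_r(X_r,Y_r,V_r)+p_rb_r(X_r)
+\tfrac12\mathrm{Tr}\big[\sigma_r\sigma_r^\top(X_r)D^2\psi(X_r+\lambda_ru)\big].
\]
By \eqref{ass:b}, \eqref{ass:f}, (P1) and $h\le T$, we have
$|e_r|\le c:=C_L(1+\ell)/\sqrt h$. Set $\eta_r:=\ell\sqrt h+c(t-r)$. We regard
$Y$ as the solution of the equation with driver
\[
\Psi_r(z):=f_r(X_r,Y_r,z)+n\rho_r\big(z\sigma_r^{-1}(X_r)\big),
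\]
which has no $y$-variable and satisfies
$\Psi_r(V_r)=f_r(X_r,Y_r,V_r)+n\rho_r(p_r)$.

(i) Every $k\in K_r$ lies in $K_s$, so that
$p_ru-\delta_s(u)\le(p_r-k)u\le nh|p_r-k|$. Hence
\[
\frac{p_ru-\delta_s(u)}{h}\le n\rho_r(p_r).
\]
Thus $(U-\eta,V)$ is a sub-solution for $\Psi$, with
$U_t-\eta_t\le\varphi(X_t)\le Y_t$. By comparison, see Lemma
\ref{lem:bsde}(b), $Y_s\ge U_s-\eta_s$.

(ii) The inequality $\varphi(\cdot+w)\le\varphi+\delta_t(w)$ passes to $\psi$
by averaging. As $\delta_t$ is positively homogeneous, it follows that
$D\psi\,w\le\delta_t(w)$ for all $w$, which means that $D\psi\in K_t$. Since
$K_t\subset K_r$, we get $\rho_r(p_r)=0$. Thus $(U+\eta,V)$ is a super-solution
for $\Psi$, with $U_t+\eta_t\ge\varphi(X_t)\ge Y_t$. By comparison,
$Y_s\le U_s+\eta_s$.

Both claims follow, because $U_s$ is within $\ell\sqrt h$ of
$\varphi(X_s+u)-\delta_s(u)$ and $\eta_s\le C_L(1+\ell)\sqrt h$.
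\end{proof}

By Proposition \ref{prop:space}, the lemma applies with $\ell=C_L$ to the
functions $v_m(t,\cdot)$ and $v(t,\cdot)$.

\begin{proposition}\label{prop:v}
For all $s,t\in[0,T]$ and $x,x',u\in\R^d$,
\begin{gather}
v(s,x+u)\le v(s,x)+\delta_s(u),\label{eq:facelift}\\
|v(s,x)-v(t,x')|\le C_L\big(|t-s|^{\frac12}+|x-x'|\big).\label{eq:holder}
\end{gather}
\end{proposition}

\begin{proof}
Let $s<t$, $\zeta=(s,x)$ and $\gamma=\hat g$. Fix $m\ge1$ and take $n\ge m$
such that $|u|\le n(t-s)$. Since $v_n\ge v_m$, it follows from (P3) and Lemma
\ref{lem:test}(i) with $\varphi=v_m(t,\cdot)$ that
\begin{equation}\label{eq:lower}
v(s,x)\ge v_n(s,x)\ge v_m(t,x+u)-\delta_s(u)-C_L\sqrt{t-s}.
\end{equation}
Let $t\downarrow s$, using the continuity of $v_m$, and then $m\to\infty$. This
proves \eqref{eq:facelift} for $s<T$. For $s=T$, it is contained in
\eqref{eq:ghat}.

Taking $u=0$ and $m\to\infty$ in \eqref{eq:lower} gives
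$v(s,x)\ge v(t,x)-C_L\sqrt{t-s}$. Conversely, \eqref{eq:facelift} and
$v_n\le v$ allow us to use Lemma \ref{lem:test}(ii) with
$\varphi=v(t,\cdot)$. Hence $v_n(s,x)\le v(t,x)+C_L\sqrt{t-s}$ for all $n$.
Together with Proposition \ref{prop:space}, these two bounds imply
\eqref{eq:holder}.
\end{proof}

\section{Terminal face-lift and return to the constrained equation}
\label{sec:back}

The function $v$ was built from $\hat g$. One more application of Lemma
\ref{lem:test} shows that $g$ leads to the same solution before $T$.

\begin{proposition}\label{prop:id}
Let $\zeta=(\tau,\xi)\in\Db_2$ with $\tau<T$. Almost surely,
$\Yh^\zeta_t=v(t,X^\zeta_t)$ for all $t\in[\tau,T)$.
\end{proposition}

\begin{proof}
Write $X:=X^\zeta$. By (P2), (P3) and the continuity of $v$, the process
$v(\cdot,X)$ is the first component of the minimal super-solution of
$\BSDE_K(f,\hat g,\zeta)$. It dominates $\Yh^\zeta$ by (P1) and (P2). For the
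converse, it suffices to prove that
\begin{equation}\label{eq:terminal}
\Yh^\zeta_{T-}\ge\hat g(X_T).
\end{equation}
Indeed, letting $t'\uparrow T$ in \eqref{eq:super} then shows that
$(\Yh^\zeta,\Zh^\zeta)$ becomes a super-solution of $\BSDE_K(f,\hat g,\zeta)$
once $\Yh^\zeta_T$ is replaced by $\hat g(X_T)$. By minimality,
$\Yh^\zeta\ge v(\cdot,X)$ on $[\tau,T)$.

By \eqref{ass:g}, the $\ell$-Lipschitz functions
$g_\ell:=\inf_{y}(g(y)+\ell|\cdot-y|)$ increase to $g$ as $\ell\to\infty$. Fix
$u\in\R^d$ and $s<T$. Lemma \ref{lem:test}(i), with $\gamma=g$, $t=T$,
$\varphi=g_\ell$ and $n$ large, gives
\[
\Yh^\zeta_s\ge Y^{n,\zeta,g}_s\ge
g_\ell(X_s+u)-\delta_s(u)-C_L(1+\ell)\sqrt{T-s}\quad\text{on }\{\tau\le s\}.
\]
Let $s\uparrow T$ and then $\ell\to\infty$, along sequences. In view of
\eqref{ass:delta},
\[
\Yh^\zeta_{T-}\ge g(X_T+u)-\delta_T(u).
\]
The functions $g(\cdot+u)-\delta_T(u)$ are lower-semicontinuous. By the
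Lindel\"of property of $\R^d$, their supremum $\hat g$ is already the supremum
of countably many of them. This proves \eqref{eq:terminal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:id}, $\Yh^\zeta_\tau=v(\tau,\xi)$ and
$\Yh^{\zeta'}_{\tau'}=v(\tau',\xi')$ whenever $\tau,\tau'<T$. Then
\eqref{eq:holder} gives
\[
|\Yh^\zeta_\tau-\Yh^{\zeta'}_{\tau'}|
\le C_L\big(|\tau'-\tau|^{\frac12}+|\xi'-\xi|\big),
\]
and (a) follows from Jensen's inequality. Assertion (b) is \eqref{eq:facelift}
with $(x,u)=(\xi,\xi'-\xi)$ and with $(x,u)=(\xi',\xi-\xi')$. Finally, $v$ is
continuous on $[0,T]\times\R^d$. Hence $\Yh^\zeta=v(\cdot,X^\zeta)$ is
continuous on $[\tau,T)$ and tends to $v(T,X^\zeta_T)=\hat g(X^\zeta_T)$ at
$T$. By \eqref{eq:K}, this is (c).
\end{proof}

\section{Comments on the assumptions}\label{sec:comments}

\subsection{Unbounded constraint sets}

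No bound on $K_t$ was used, and $\delta_t$ was allowed to be infinite. Theorem
\ref{thm:main} therefore covers cones, such as the no short-selling constraint
$K_t=\R^d_+$, as well as the unconstrained case $K_t=\R^d$. In
\cite[Section 5.2]{BEM}, boundedness is relaxed for a direct constraint on the
gains-process when $\sigma$ does not depend on $x$.

\subsection{Left-continuity at the horizon}

Condition \eqref{ass:delta} only serves to identify the terminal limit. It can
be dropped if $\delta_T$ is replaced by the sublinear function
$\delta_{T-}:=\inf_{t<T}\delta_t$ throughout, in particular in
\eqref{ass:ghat}. The only step to adapt is Lemma \ref{lem:test}(ii) for $t=T$.
There, $D\psi\,w\le\delta_{T-}(w)\le\delta_r(w)$ for all $w$, which again gives
$D\psi\in K_r$ for $r<T$.

\appendix
\section{Auxiliary results}

Call a driver $\Psi$ \emph{standard} if it is progressively measurable,
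Lipschitz in $(y,z)$ uniformly in $(t,\omega)$, and $\Psi(0,0)\in\Hb_2$. For
such a driver and $G\in\Lb_2(\Fc_t)$, the equation
\begin{equation}\label{eq:bsde}
-dU_r=\Psi_r(U_r,V_r)dr-V_rdW_r\ \text{ on }[s,t],\qquad U_t=G,
\end{equation}
has a unique solution in $\Sb_2\times\Hb_2$. For this fact and the next lemma,
see \cite[Section 2]{EPQ} and \cite[Theorems 1.5 and 1.6]{Pardoux}.

\begin{lemma}\label{lem:bsde}
For $i=1,2$, let $(U^i,V^i)$ solve \eqref{eq:bsde} with data $(\Psi^i,G^i)$ as
above, and set $\beta:=(\Psi^1-\Psi^2)(U^2,V^2)$.
\begin{enumerate}[{\rm (a)}]
\item For a constant $C$ determined by $T$ and the Lipschitz constant of
$\Psi^1$,
\[
\E\Big[\sup_{[s,t]}|U^1-U^2|^2\Big]
\le C\,\E\Big[|G^1-G^2|^2+\int_s^t|\beta_r|^2dr\Big].
\]
\item If $G^1\ge G^2$ and $\beta\ge0$ on an event $A\in\Fc_s$, then
$U^1_s\ge U^2_s$ on $A$. The same holds with all three inequalities reversed.
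\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Theorem 4.2]{Peng}}]\label{lem:peng}
Let $\Psi$ and $\Phi\ge0$ be standard drivers and let $G\in\Lb_2(\Fc_T)$.
Suppose that the equation with data $(\Psi,G)$ on $[0,T]$ has a c\`adl\`ag
super-solution $(U,V)\in\Sb_2\times\Hb_2$ such that $\Phi(U,V)=0$,
$dt\otimes d\P$-a.e. Then there is a smallest such super-solution. Its first
component is the increasing limit of the first components of the solutions with
data $(\Psi+n\Phi,G)$.
\end{lemma}

We now check the three facts listed in Section \ref{sec:pen}. Write
$\zeta=(\tau,\xi)$, set $X^\zeta:=\xi$ on $[0,\tau]$, and extend \eqref{eq:pen}
to $[0,T]$ by taking a zero driver on $[0,\tau]$.

\begin{proof}[Proof of {\rm (P1)} and {\rm (P2)}]
The monotonicity in (P1) follows from Lemma \ref{lem:bsde}(b). The function
$y_t:=(1+L)e^{L(T-t)}-1$ solves $-\dot y=L(1+y)$ with $y_T=L$. Since
$\rho_t(0)=0$, comparison with $(\pm y,0)$ gives
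$|Y^{n,\zeta,\gamma}_t|\le y_t$. Moreover,
$(y\ind_{[0,T)}+\gamma(X^\zeta_T)\ind_{\{T\}},0)$ is a constrained
super-solution. Thus Lemma \ref{lem:peng} applies with
\[
\Psi_r:=f_r(X^\zeta_r,\cdot)\ind_{\{r>\tau\}},\qquad
\Phi_r(z):=\rho_r\big(z\sigma_r^{-1}(X^\zeta_r)\big)\ind_{\{r>\tau\}} .
\]
This gives (P2), because any super-solution $U$ on $[\tau,T]$ extends to
$[0,T]$ by $U_t:=\E_t[U_\tau]$ for $t\le\tau$.
\end{proof}

\begin{proof}[Proof of {\rm (P3)}]
Fix $n$ and write $Y^\zeta:=Y^{n,\zeta,\hat g}$. Let
$\zeta_k=(\tau_k,\xi_k)\in\Db_2$ be such that $\tau_k\to\tau$ a.s.~and
$\xi_k\to\xi$ in $\Lb_2$. By \eqref{ass:b} and Gronwall's lemma,
\[
\sup_{r\le T}\E\big[|X^{\zeta_k}_r-X^\zeta_r|^2\big]
\le C_L\,\E\big[|\xi_k-\xi|^2+|\tau_k-\tau|\big]\to0 .
\]
The map $\hat g$ is Lipschitz, while $F^n$ is continuous in $x$ and bounded by
a multiple of $1+|y|+|z|$. Lemma \ref{lem:bsde}(a) and dominated convergence
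then show that $Y^{\zeta_k}\to Y^\zeta$ in $\Sb_2$. Since $Y^\zeta$ has
continuous paths,
\begin{equation}\label{eq:cont}
Y^{\zeta_k}_{\tau_k}\to Y^\zeta_\tau\quad\text{in }\Lb_2 .
\end{equation}
For deterministic $(t,x)$, the equations on $[t,T]$ can be solved in the
filtration of $(W_r-W_t)_{r\ge t}$. Hence $v_n(t,x):=Y^{(t,x)}_t$ is
deterministic, and $v_n$ is continuous by \eqref{eq:cont}. If $\zeta$ takes
finitely many values, then $Y^\zeta_\tau=v_n(\tau,\xi)$, by uniqueness on each
event $\{\zeta=(t,x)\}\in\Fc_t$. This identity extends to all of $\Db_2$ by
\eqref{eq:cont}, on approximating $\tau$ from above and $\xi$ by simple
$\Fc_\tau$-measurable random variables. Apply it to
$(t\vee\tau,X^\zeta_{t\vee\tau})$ and use uniqueness once more to obtain (P3).
\end{proof}

\end{document}
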